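\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proten}{\widehat{\otimes}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{\textsc{Connes-amenability of weighted semigroup algebras: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws proved in \cite{Daws} that, for a cancellative semigroup $S$ with a weight
$\omega$, the algebra $l^1(S,\omega)$ is Connes-amenable exactly when it is amenable,
that $S$ is then a group, and that in the Arens regular case these conditions are
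equivalent to Connes-amenability of the bidual. We give a short proof from the
definitions. A single estimate for disjointly supported functions replaces the theory
of $\sigma WC$-virtual diagonals and all use of weak compactness. We also recover
Gr{\o}nb{\ae}k's condition on the weight, and show that the equivalences hold for every
weakly cancellative semigroup.
\end{abstract}

\section{Introduction}

Our notation is close to that of \cite{Daws}. The dual of a Banach space $E$ is $E'$,
the adjoint of an operator $T$ is $T'$, and we regard $E$ as a subspace of $E''$. When
$E$ is a Banach bimodule over a Banach algebra $\A$, so is $E'$, with
\[ \ip{a\cdot\mu}{x}=\ip{\mu}{x\cdot a},\qquad
   \ip{\mu\cdot a}{x}=\ip{\mu}{a\cdot x}\qquad(a\in\A,\ \mu\in E',\ x\in E). \]
A \emph{derivation} $d:\A\to E'$ is a bounded linear map satisfying
$d(ab)=a\cdot d(b)+d(a)\cdot b$. It is \emph{inner}, implemented by $\mu\in E'$, if
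$d(a)=a\cdot\mu-\mu\cdot a$ for all $a$. We call $\A$ \emph{amenable} if all
derivations into dual bimodules are inner.

\begin{definition}[Runde \cite{Runde1}]
A \emph{dual Banach algebra} is a Banach algebra $\A$ which is the dual of a closed
submodule $\A_*$ of $\A'$; its product is then separately weak$^*$-continuous. A dual
bimodule $E'$ is \emph{normal} if $a\mapsto a\cdot\mu$ and $a\mapsto\mu\cdot a$ are
weak$^*$-continuous for every $\mu\in E'$. We call $\A$ \emph{Connes-amenable} if all
weak$^*$-continuous derivations into normal dual bimodules are inner.
\end{definition}

A Banach algebra $\A$ is \emph{Arens regular} if its product extends to a separately
weak$^*$-continuous product on $\A''$. In that case $\A''$ is a dual Banach algebra
with predual $\A'$.

An amenable dual Banach algebra is trivially Connes-amenable. The main theorem of Daws,
\cite[Theorem~5.14]{Daws}, restated as Theorem~\ref{main} below, gives the converse for
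weighted algebras of cancellative semigroups. Earlier, Gr{\o}nb{\ae}k \cite{Gron} had
determined which of these algebras are amenable, and Runde \cite{Runde3} had shown that
the measure algebra of a locally compact group is Connes-amenable precisely when the
group is amenable.

The proof in \cite{Daws} starts from Runde's characterisation of Connes-amenability by
$\sigma WC$-virtual diagonals \cite[Theorem~4.8]{Runde2}. It describes the space on which
such a diagonal acts, first by weakly compact operators and then by Grothendieck's
repeated limit criterion. The diagonal is converted into a weighted invariant functional
on a group, and that functional into a virtual diagonal.

We need none of these steps. We do keep one idea from the proofs of
\cite[Theorems~5.11 and~5.13]{Daws}, which is to test against functions on $S\times S$
supported on one fibre $\{(g,h):gh=t\}$ of the product. Our observation is that the
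translates of such a function have disjoint supports. The module spanned by these
functions therefore has a normal dual, to which the definition of Connes-amenability
applies directly. Cutting the resulting functional down to the fibre over the identity
already gives a virtual diagonal.

Sections~\ref{diag} and~\ref{bidual} contain standard facts, with proofs, so that the
main theorem rests on no quoted result about amenability. Section~\ref{beurling} proves
that theorem and then gives two complements. We close with two questions.

\section{Diagonals and amenability}\label{diag}

The projective tensor product $\A\proten\A$ is a bimodule under
$a\cdot(b\otimes c)=ab\otimes c$ and $(b\otimes c)\cdot a=b\otimes ca$, and the product
map $\Delta:\A\proten\A\to\A$ is a bimodule homomorphism. If $\A$ has a unit $e_\A$, a
\emph{virtual diagonal} is an $M\in(\A\proten\A)''$ with
\[ a\cdot M=M\cdot a,\qquad \ip{M}{\Delta'f}=\ip{f}{e_\A}
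   \qquad(a\in\A,\ f\in\A'). \]
We use the easy half of Johnson's criterion \cite{Johnson}.

\begin{lemma}\label{johnson}
A unital Banach algebra with a virtual diagonal is amenable.
\end{lemma}
\begin{proof}
Let $M$ be a virtual diagonal and $d:\A\to Y'$ a derivation. For $y\in Y$ define
$T_y\in(\A\proten\A)'$ by $T_y(b\otimes c)=\ip{b\cdot d(c)}{y}$, and define $\mu\in Y'$
by $\ip{\mu}{y}=\ip{M}{T_y}$. Then $T_y\cdot a=T_{y\cdot a}$ and
$a\cdot T_y=T_{a\cdot y}+\Delta'f$, where $\ip{f}{b}=\ip{b\cdot d(a)}{y}$. Applying $M$
gives $a\cdot\mu-\mu\cdot a=e_\A\cdot d(a)$. The element $\nu=d(e_\A)\cdot e_\A$
satisfies $a\cdot\nu=0$ and $\nu\cdot a=d(a)-e_\A\cdot d(a)$, so $\mu-\nu$
implements $d$.
\end{proof}

The next lemma is the usual construction of a diagonal, which also goes back to
\cite{Johnson}; compare Proposition~4.1 and the rest of Section~4 of \cite{Runde1}.

\begin{lemma}\label{partial}
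Let $\A$ be a Connes-amenable dual Banach algebra. Then $\A$ is unital. If $E$ is a
closed submodule of $(\A\proten\A)'$ which contains $\Delta'(\A_*)$, and $E'$ is
normal, then some $m\in E'$ satisfies
\[ a\cdot m=m\cdot a,\qquad \ip{m}{\Delta'f}=\ip{f}{e_\A}
   \qquad(a\in\A,\ f\in\A_*). \]
\end{lemma}
\begin{proof}
With the product as left action and zero as right action, $\A$ is a normal dual
bimodule, and the identity map is a weak$^*$-continuous derivation. An element
implementing it is a right unit. By symmetry there is a left unit too.

Let $m_0\in E'$ be evaluation at $e_\A\otimes e_\A$. The derivation
$a\mapsto a\cdot m_0-m_0\cdot a$ is weak$^*$-continuous, because $E'$ is normal. As
$\Delta(a\otimes e_\A-e_\A\otimes a)=0$, it takes values in the annihilator of
$\Delta'(\A_*)$ in $E'$. This annihilator is the dual of the bimodule
$E/\overline{\Delta'(\A_*)}$ and inherits normality from $E'$. So it contains an element
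$m_1$ implementing the derivation, and we take $m=m_0-m_1$.
\end{proof}

\section{Connes-amenability of biduals}\label{bidual}

The assertion about biduals is a formal consequence of the rest of the theorem, by the
following case of \cite[Proposition~4.2]{Runde1}.

\begin{proposition}\label{sandwich}
Let $\A$ be an Arens regular dual Banach algebra. If $\A$ is amenable, then $\A''$ is
Connes-amenable. If $\A''$ is Connes-amenable, then so is $\A$.
\end{proposition}
\begin{proof}
If $\A$ is amenable, a weak$^*$-continuous derivation from $\A''$ into a normal dual
bimodule agrees on $\A$ with an inner derivation. Both maps are weak$^*$-continuous and
$\A$ is weak$^*$-dense, so they are equal.

Let $\pi:\A''\to\A$ be the adjoint of the inclusion $\A_*\to\A'$. It is
weak$^*$-continuous and fixes $\A$, so it is multiplicative, by density in one variable
at a time. Let $d:\A\to Y'$ be a weak$^*$-continuous derivation into a normal dual
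bimodule. Through $\pi$, the space $Y'$ is a normal dual $\A''$-bimodule, and
$d\circ\pi$ is a weak$^*$-continuous derivation. If $\A''$ is Connes-amenable then
$d\circ\pi$ is inner, and hence so is its restriction $d$.
\end{proof}

\section{Beurling algebras}\label{beurling}

A semigroup $S$ is \emph{cancellative} if, for all $s,t\in S$, each of the equations
$sr=t$ and $rs=t$ has at most one solution $r$. It is \emph{weakly cancellative} if each
has finitely many solutions. A \emph{weight} is a function $\omega:S\to(0,\infty)$ with
$\omega(st)\le\omega(s)\omega(t)$. From now on $\A=l^1(S,\omega)$ is the algebra of sums
$a=\sum_s a_s\delta_s$ with $\|a\|=\sum_s|a_s|\omega(s)<\infty$, where
$\delta_s\delta_t=\delta_{st}$.

We identify $\A'$ with the functions $f$ on $S$ for which $f/\omega$ is bounded, and put
\[ \A_*=\{f: f/\omega\in c_0(S)\}. \]
This is the predual written $c_0(S)$ in \cite{Daws}, where the basis vectors are
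rescaled to have norm one. It is the closed span of the indicator functions $\chi_t$ of
points $t\in S$. If $S$ is weakly cancellative, then $\chi_t\cdot\delta_s$ and
$\delta_s\cdot\chi_t$ have finite support, so $\A$ is a dual Banach algebra.

Likewise $X=(\A\proten\A)'$ is the space of functions $F$ on $S\times S$ with
\[ \|F\|=\sup_{g,h\in S}\frac{|F(g,h)|}{\omega(g)\omega(h)}<\infty, \]
and we have
\[ (F\cdot\delta_s)(g,h)=F(sg,h),\quad (\delta_s\cdot F)(g,h)=F(g,hs),\quad
   (\Delta'f)(g,h)=f(gh). \]

\begin{definition}
For $t\in S$, let $P_t:X\to X$ be multiplication by the indicator function of
$\{(g,h):gh=t\}$. Let $E$ be the closed linear span of the spaces $P_tX$, $t\in S$.
\end{definition}

Since $\Delta'\chi_t\in P_tX$, we have $\Delta'(\A_*)\subseteq E$.

\begin{lemma}\label{normal}
If $S$ is cancellative, then $E$ is a submodule of $X$ and $E'$ is normal.
\end{lemma}
\begin{proof}
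Let $F\in P_tX$. Then $(F\cdot\delta_s)(g,h)$ vanishes unless $s(gh)=t$. In this
equation $s$ determines $gh$, so $F\cdot\delta_s$ lies in some $P_rX$. Hence
$E\cdot\A\subseteq E$.

Also $gh$ determines $s$, so the functions $F\cdot\delta_s/\omega(s)$, $s\in S$, have
disjoint supports. Each has norm at most $\|F\|$, and therefore so does any finite sum
of them with unimodular coefficients. For $m\in E'$ this gives
\[ \sum_{s\in S}\frac{|\ip{m}{F\cdot\delta_s}|}{\omega(s)}\le\|m\|\,\|F\|. \]
A summable family lies in $c_0(S)$, so the functional
$a\mapsto\ip{m}{F\cdot a}=\ip{a\cdot m}{F}$ lies in $\A_*$. As $\A_*$ is a closed
subspace of $\A'$, the same holds for every $F\in E$. Thus $a\mapsto a\cdot m$ is
weak$^*$-continuous. The other side is symmetric.
\end{proof}

\begin{proposition}\label{key}
If $S$ is cancellative and $\A$ is Connes-amenable, then $\A$ has a virtual diagonal
and $S$ is a group.
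\end{proposition}
\begin{proof}
Let $e_\A$ and $m\in E'$ be given by Lemmas~\ref{partial} and~\ref{normal}. Pick
$r\in S$. Since $\delta_re_\A=\delta_r$, some $u\in S$ has $ru=r$. For any $t\in S$,
cancelling in $rut=rt$ gives $ut=t$, and then cancelling in $tut=tt$ gives $tu=t$. So
$u$ is an identity for $S$, and $e_\A=\delta_u$.

Put $M=m\circ P_u\in X'$. For $s\in S$, the conditions $sgh=s$, $gh=u$ and $ghs=s$ are
equivalent. Hence, for every $F\in X$,
\[ \ip{M}{F\cdot\delta_s}=\ip{m}{(P_sF)\cdot\delta_s}
   =\ip{m}{\delta_s\cdot(P_sF)}=\ip{M}{\delta_s\cdot F}. \]
For $f\in\A'$ we have $\ip{M}{\Delta'f}=f(u)\ip{m}{\Delta'\chi_u}=f(u)$. So $M$ is a
virtual diagonal.

Finally, fix $s\in S$ and let $F$ be the indicator function of $\{(sx,y):xy=u\}$. On
this set $\omega(sx)\omega(y)\ge\omega(s)$, so $F\in X$. By cancellation
$F\cdot\delta_s=\Delta'\chi_u$, whence
$\ip{M}{\delta_s\cdot F}=\ip{M}{F\cdot\delta_s}=1$. Thus $F(g,hs)\ne0$ for some $g,h$,
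and so $xhs=u$ for some $x$. Every element of the monoid $S$ therefore has a left
inverse, and $S$ is a group.
\end{proof}

\begin{theorem}[Daws]\label{main}
For a cancellative semigroup $S$ and any weight $\omega$ on $S$, these conditions are
equivalent:
\begin{enumerate}
\item $l^1(S,\omega)$ is amenable;
\item $l^1(S,\omega)$ is Connes-amenable for its canonical predual.
\end{enumerate}
When $l^1(S,\omega)$ is Arens regular, they hold if and only if $l^1(S,\omega)''$ is
Connes-amenable. Whenever they hold, $S$ is a group.
\end{theorem}
\begin{proof}
By definition (1) implies (2). By Proposition~\ref{key} and Lemma~\ref{johnson},
(2) implies both (1) and that $S$ is a group. Proposition~\ref{sandwich} now gives the
statement about the bidual.
\end{proof}

This completes the proof of the main theorem, which uses nothing from the rest of the
paper.

\subsection{The condition on the weight}

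Let $S=G$ be a group with identity $u$, and put $\omega^*(g)=\omega(g)\omega(g^{-1})$.
This is a weight with $\omega^*(g)=\omega^*(g^{-1})\ge\omega(u)\ge1$. Let $L$ be the
Banach lattice of functions $\phi$ on $G$ with $\phi/\omega^*$ bounded. It contains
$l^\infty(G)$ and is preserved by the left translations $(\tau_s\phi)(g)=\phi(sg)$.

The equivalence of (1) and (3) below is due to Gr{\o}nb{\ae}k
\cite[Theorem~3.2]{Gron}. Under the map $\phi\mapsto\phi/\omega^*$, condition (2) becomes
the $\omega$-amenability of \cite[Definition~5.10]{Daws}, and we pass between diagonals
and invariant functionals as in \cite[Theorem~5.11]{Daws}.

\begin{proposition}
For a group $G$ with a weight $\omega$, these conditions are equivalent:
\begin{enumerate}
\item $l^1(G,\omega)$ is amenable;
\item there is a left invariant $N\in L'$ with $\ip{N}{1}=1$;
\item $G$ is amenable and $\omega^*$ is bounded.
\end{enumerate}
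\end{proposition}
\begin{proof}
Assume (1), and take a virtual diagonal $M$ from Proposition~\ref{key}. For $\phi\in L$
and $s\in G$ put $F_{\phi,s}(g,h)=\phi(g)\chi_s(gh)$. When $gh=s$ we have
$\omega(g^{-1})\le\omega(h)\omega(s^{-1})$, so $\phi\mapsto F_{\phi,s}$ is a bounded map
from $L$ to $X$. Since $F_{\phi,s}\cdot\delta_s=F_{\tau_s\phi,u}$,
$\delta_s\cdot F_{\phi,s}=F_{\phi,u}$ and $F_{1,u}=\Delta'\chi_u$, the functional
$\ip{N}{\phi}=\ip{M}{F_{\phi,u}}$ satisfies (2).

Assume (2). Each $\tau_s$ is a lattice automorphism of $L$, so the modulus $|N|$ is
left invariant, and $\ip{|N|}{1}\ge1$. After scaling we have a positive left invariant
$n\in L'$ with $\ip{n}{1}=1$. Its restriction to $l^\infty(G)$ shows that $G$ is
amenable. From $\omega^*(s)\le\omega^*(sg)\omega^*(g)$ we get
\[ 2\,\omega^*(s)^{1/2}\le\omega^*(sg)+\omega^*(g)\qquad(s,g\in G). \]
Applying $n$ in the variable $g$ gives $\omega^*(s)^{1/2}\le\ip{n}{\omega^*}$ for all
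$s$, which proves (3).

Assume (3), and let $n$ be a left invariant mean on $G$. For $F\in X$ the function
$g\mapsto F(g,g^{-1})$ is bounded; let $\ip{M}{F}$ be its mean. Then
$\ip{M}{\Delta'f}=f(u)$. Also $\tau_s$ carries $g\mapsto F(g,g^{-1}s)$ to
$g\mapsto F(sg,g^{-1})$, so $\delta_s\cdot M=M\cdot\delta_s$. Lemma~\ref{johnson} now
gives (1).
\end{proof}

\subsection{Weakly cancellative semigroups}

If we sum over all the fibres, in place of selecting one, weak cancellation is enough
for the equivalences in Theorem~\ref{main}. For unweighted semigroups with finitely
many idempotents, compare \cite{GJT}.

\begin{theorem}\label{weak}
Let $S$ be a weakly cancellative semigroup with a weight $\omega$. Then
$\A=l^1(S,\omega)$ is amenable if and only if it is Connes-amenable. When $\A$ is Arens
regular, this holds if and only if $\A''$ is Connes-amenable.
\end{theorem}
\begin{proof}
For $F\in X$ and $s,t\in S$ we have the finite sums
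\begin{equation}\label{fibres}
(P_tF)\cdot\delta_s=\sum_{r:\,sr=t}P_r(F\cdot\delta_s),\qquad
\delta_s\cdot(P_tF)=\sum_{r:\,rs=t}P_r(\delta_s\cdot F),
\end{equation}
so $E$ is a submodule of $X$. For $m\in E'$ put $m_r=m\circ P_r\in X'$. The fibres are
disjoint, so $\sum_r\|m_r\|\le\|m\|$. By \eqref{fibres},
\[ \frac{|\ip{m}{(P_tF)\cdot\delta_s}|}{\omega(s)}\le\|F\|\sum_{r:\,sr=t}\|m_r\|. \]
If $K\subseteq S$ is finite, only finitely many $s$ have $t\in sK$, and for every other
$s$ the last sum is at most $\sum_{r\notin K}\|m_r\|$. So the left side lies in
$c_0(S)$ as a function of $s$. The other action is symmetric, and it follows as in
Lemma~\ref{normal} that $E'$ is normal.

Now let $\A$ be Connes-amenable. Take $m$ from Lemma~\ref{partial} and put
$M=\sum_r m_r\in X'$. Regrouping absolutely convergent sums by \eqref{fibres} gives
\[ \ip{M}{F\cdot\delta_s}=\sum_t\ip{m}{(P_tF)\cdot\delta_s}
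   =\sum_t\ip{m}{\delta_s\cdot(P_tF)}=\ip{M}{\delta_s\cdot F}. \]
For $f\in\A'$ we have $\ip{M}{\Delta'f}=\sum_r f(r)\ip{\chi_r}{e_\A}=\ip{f}{e_\A}$. So
$M$ is a virtual diagonal, and Lemma~\ref{johnson} and Proposition~\ref{sandwich} finish
the proof.
\end{proof}

\begin{example}
Here $S$ need not be a group, even if it has an identity. The monoid
$S=(\mathbb Z,+)\times(\{0,1\},\times)$ is weakly cancellative, and
$l^1(S)\cong l^1(\mathbb Z)\oplus l^1(\mathbb Z)$ is amenable. So in Theorem~5.13 of
the arXiv version of \cite{Daws}, the hypothesis ``cancellative or unital'' should read
``cancellative''. This does not affect the main theorem of that paper.
\end{example}

\section{Open questions}

Our method leaves two questions undecided.

\begin{enumerate}
\item By \cite[Theorem~2.2]{ARV}, $\A_*$ is a submodule of $\A'$ exactly when $1/\omega$
vanishes at infinity on each of the sets $\{r:sr=t\}$ and $\{r:rs=t\}$. Does
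Theorem~\ref{weak} hold under this weaker hypothesis?
\item Let $S$ be cancellative, and let $l^1(S,\omega)$ be Connes-amenable for some
predual other than $\A_*$. Must it be amenable? This is part of the fourth question in
\cite[Section~6]{Daws}.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ARV} M.~Abolghasemi, A.~Rejali and H.~R.~E.~Vishki,
\emph{Weighted semigroup algebras as dual Banach algebras}, arXiv:0808.1404.

\bibitem{Daws} M.~Daws,
\emph{Connes-amenability of bidual and weighted semigroup algebras},
Math. Scand. \textbf{99} (2006), 217--246. Result numbers refer to
arXiv:math/0508552.

\bibitem{GJT} A.~Ghaffari, S.~Javadi and E.~Tamimi,
\emph{Connes amenability of $l^1$-Munn algebras},
Tamkang J. Math. \textbf{53} (2022).

\bibitem{Gron} N.~Gr{\o}nb{\ae}k,
\emph{Amenability of weighted discrete convolution algebras on cancellative semigroups},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{110} (1988), 351--360.

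\bibitem{Johnson} B.~E.~Johnson,
\emph{Approximate diagonals and cohomology of certain annihilator Banach algebras},
Amer. J. Math. \textbf{94} (1972), 685--698.

\bibitem{Runde1} V.~Runde,
\emph{Amenability for dual Banach algebras},
Studia Math. \textbf{148} (2001), 47--66.

\bibitem{Runde3} V.~Runde,
\emph{Connes-amenability and normal, virtual diagonals for measure algebras, I},
J. London Math. Soc. (2) \textbf{67} (2003), 643--656.

\bibitem{Runde2} V.~Runde,
\emph{Dual Banach algebras: Connes-amenability, normal, virtual diagonals, and
injectivity of the predual bimodule},
Math. Scand. \textbf{95} (2004), 124--144.

\end{thebibliography}

\end{document}
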